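\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\Vp}{\overline{\mathbb V}_+}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}
\sloppy

\title{AN ELEMENTARY PROOF OF TRANSITIVITY FOR NONLOCAL BORCHERS CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We give a self-contained proof of Soloviev's theorem that weak relative
asymptotic commutativity is transitive for quantum fields of any spin and
with any high-energy behavior. The nonlocal $PCT$ theorem and the
S--equivalence theorem are obtained as well. The proof needs no analytic wave
front sets, no density or decomposition theorems for analytic functionals,
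and no Bargmann-Hall-Wightman theorem. Its tools are the Paley-Wiener
estimates and the maximum principle in one complex variable.

\section{Introduction}

In this article, we simplify the proof of the main result of
Soloviev~\cite{S}, Theorem~5 of that paper, which carries the Borchers
classes over to nonlocal fields. For tempered fields, Jost~\cite{J} showed
that weak locality is equivalent to $PCT$ symmetry, and Borchers~\cite{B}
deduced that weak relative locality is transitive. Their argument rests on
two facts. A Wightman function is even or odd at Jost points, and a
distribution with spectrum in a properly convex cone is zero if it vanishes
on an open set. When the growth in momentum space is unrestricted, the test
functions are entire and neither statement makes sense. Both have to be
expressed in terms of carrier cones and proved anew, and this is where the
difficulty of the theorem lies.

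A $PCT$ theorem for such fields was first obtained by L\"ucke~\cite{L}, who
used envelopes of holomorphy in momentum space (see the account
in~\cite{S2}). The proof in~\cite{S} builds on~\cite{S1,S2}. There the
uniqueness property comes from a decomposition theorem and a
Paley-Wiener-Schwartz theorem for analytic functionals, which depend on
H\"ormander's $L^2$ estimates. These are combined with Kashiwara's theorem on
analytic wave front sets and with a series of rescaled distributions. The
property at Jost points comes from an invariant regularization, the
Bargmann-Hall-Wightman theorem, and a density theorem for the test function
spaces over cones. The later treatments known to us~\cite{S4,F} follow the
same route. An alternative that avoids wave front sets was developed
in~\cite{S3} for the spin-statistics theorem, but it also uses decomposition
theorems.

We keep the Jost-Borchers scheme and Soloviev's regularization, and replace
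the structure theory by two direct estimates. The first applies the maximum
principle along one complex parabola and gives the uniqueness theorem. The
second uses powers of a wave operator to show that a test function of given
exponential type does not detect large masses. This makes the density theorem
unnecessary. No result of~\cite{S,S1,S2} is assumed.

The plan is as follows. Section~2 fixes the setting and states the classical
facts that we use. The uniqueness theorem is proved in Section~3, and the
symmetry at Jost points in Section~4. Section~5 derives the $PCT$ theorem.
The transitivity theorem is proved in Section~6 and its consequence for
scattering in Section~7. Some remarks are collected in Section~8.

\section{Carrier cones and vacuum expectation values}

We write $z=x+iy$ and use the Euclidean norm $\|\cdot\|$. The pairing $px$ on
$\oR^d$ is Euclidean or a sum of Minkowski products, so that
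$|px|\le\|p\|\,\|x\|$. For an open cone $U\subset\oR^d$ and $b>0$, let
$S^{0,b}(U)$ be the space of entire functions for which all the norms
$$
\|f\|_{U,b,N}=\sup_z|f(z)|\,(1+\|x\|)^N e^{-b\|y\|-b\dist(x,U)}
\qquad(N=0,1,\dots)
\eqno{(1)}
$$
are finite. For a closed cone $K$, the space $S^0(K)$ is the inductive limit
of these spaces over all $b$ and all $U\supset K\setminus\{0\}$. The map
$g\mapsto\hat g(z)=\int g(p)e^{ipz}\,{\rm d}p$ is an isomorphism of
${\cal D}=C_0^\infty(\oR^d)$ onto $S^0=S^0(\oR^d)$. A functional
$v\in S^{\prime0}$ thus corresponds to a distribution $u\in{\cal D}'$ by
$(u,g)=(v,\hat g)$, and we call $\supp u$ the {\it spectrum} of $v$. The
Schwartz space is denoted by $S$.

{\bf Definition 1}~\cite{S}. A functional $v\in S^{\prime0}$ is
{\it carried} by $K$ if it extends continuously to $S^0(K)$.

Continuity means that for all $U\supset K\setminus\{0\}$ and $b>0$ there are
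$C$ and $N$ with
$$
|(v,f)|\le C\|f\|_{U,b,N},\qquad f\in S^{0,b}(U).
\eqno{(2)}
$$
Beyond the rudiments of distribution theory and complex analysis, we use
three classical facts. The first two are the two halves of the
Paley-Wiener-Schwartz theorem (\cite{H}, Sec.~7.3; \cite{Sch}, Chap.~VII).
The third is the two-constants form of the maximum principle (\cite{R},
Sec.~4.3).

1. {\it If $g\in{\cal D}$, then $|\hat g(z)|\le
C_N(1+\|z\|)^{-N}\max_{p\in\supp g}e^{-py}$ for every $N$.}

2. {\it If a distribution $w(s)$ on $\oR$ has compact support and
$|(w,e^{isz})|\le Ce^{\varepsilon|z|}$ for all $z\in\oC$, then
$\supp w\subset[-\varepsilon,\varepsilon]$.}

3. {\it Let $t_0$ be an interior point of a closed rectangle
$\Pi\subset\oC$. There is $\sigma\in(0,1)$, depending only on $\Pi$ and
$t_0$, such that $|h(t_0)|\le M\delta^\sigma$ whenever $h$ is entire,
$|h|\le M$ on $\Pi$, and $|h|\le M\delta$ on the lower side of $\Pi$, with
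$0<\delta\le1$.}

As in~\cite{S}, fields are operator-valued functionals on $S^0(\oR^4)$ that
obey the Wightman axioms~\cite{SW,BLOT} other than locality. Each transforms
by an irreducible representation $(j,k)$ of $SL(2,\oC)$, and Lorentz indices
are suppressed. As usual, a family of fields contains with each $\phi$ its
adjoint $\phi^*$, which is of type $(k,j)$. The monomials in the smeared
fields, applied to the vacuum $\Psi_0$, span a dense subspace $D_0$. We write
$\langle M\rangle=\langle\Psi_0,M\Psi_0\rangle$.

Given fields $\phi_1,\dots,\phi_n$, let $J=j_1+\dots+j_n$ and let $F$ be the
number of those with half-integer spin. The expectation value
$$
{\cal W}(x)=\langle\phi_1(x_1)\cdots\phi_n(x_n)\rangle
$$
belongs to $S^{\prime0}(\oR^{4n})$ and takes values in the space of the
representation $T=\bigotimes_l(j_l,k_l)$. The associated distribution $u$ is
covariant:
$$
(u,g\circ\Lambda(A))=T(A)^{-1}(u,g),\qquad A\in SL(2,\oC).
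\eqno{(3)}
$$
Taking $A=-1$ shows that ${\cal W}=0$ for odd $F$. By the spectral condition,
$\supp u$ lies in the properly convex cone
$$
\Gamma=\{p\in\oR^{4n}:\ q_1,\dots,q_{n-1}\in\Vp,\ q_n=0\},\qquad
q_l=p_1+\dots+p_l,
$$
where $\Vp$ is the closed forward light cone.

\section{Maximum principle and carriers}

The following theorem is due to Soloviev~\cite{S1}. Our proof uses
Ehrenpreis's cutoff functions, made of many convolution factors (see
\cite{H}, Secs.~1.4 and 8.4). Propagating exponential smallness by the
maximum principle is a device familiar from proofs of Holmgren-type theorems.

{\bf Theorem 1}. {\it Suppose that $v\in S^{\prime0}(\oR^d)$ has its spectrum
in a properly convex cone and is carried by a closed cone $K\ne\oR^d$. Then
$v=0$.}

{\it Proof.} Choose a vector $\eta$ such that $\|p\|\le p\eta$ on $\supp u$.
Choose also an open cone $U\supset K\setminus\{0\}$ and a point $a$ with
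$\dist(a,U)>2$. The parabola
$$
\zeta(t)=(1+t^2)\,a-t\eta
$$
passes through $\zeta(0)=a$ and $\zeta(i)=-i\eta$. It will convert the
decrease of $v$ in the direction $a$ into a decrease of the Laplace transform
of $u$. Fix $r>0$ so small that $2r\|a\|\le1$ and $\dist(\zeta(t),U)\ge2$ for
$-r\le t\le r$. On the rectangle $\Pi=\{|\re t|\le r,\ 0\le\im t\le2\}$ we
then have
$$
p\im\zeta(t)=\im t\,\bigl(2(\re t)\,pa-p\eta\bigr)\le0\qquad(p\in\supp u).
\eqno{(4)}
$$

Fix a smooth probability density $\rho$ supported in the unit ball. For some
$c\ge1$ it satisfies $|\hat\rho(z)|\le e^{\|y\|}\min(1,c/\|x\|)$. Given
$R>c$, take $g\in{\cal D}$ equal to $1$ for $\|p\|\le2R$ and to $0$ for
$\|p\|\ge3R$. For $\nu=1,2,\dots$, define $g_\nu$ and the entire function
$h_\nu$ by
$$
\hat g_\nu(z)=\hat g(z)\,\hat\rho(Rz/\nu)^\nu,\qquad
h_\nu(t)=\bigl(u,\,g_\nu(p)\,e^{-i\nu p\zeta(t)}\bigr).
$$
Each $g_\nu$ is the convolution of $g$ with a probability density supported
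in $\|p\|\le R$. Hence the sequence $g_\nu$ is bounded in ${\cal D}$, and
$g_\nu=1$ for $\|p\|\le R$. The constants $C$ and $N$ below may depend on
$R$, but not on $\nu$ or $t$.

We first bound $h_\nu$ on $\Pi$. By (4), $p\im\zeta(t)\le1/2$ in a fixed
neighborhood of $\supp u$. The distribution $u$ has a finite order $N$ near
the ball $\|p\|\le4R$, and only the values of the test function in that
neighborhood matter. Therefore
$$
|h_\nu(t)|\le C\nu^Ne^{\nu/2}\le C'\,2^\nu\qquad(t\in\Pi).
\eqno{(5)}
$$
The same reasoning applies to $g-g_\nu$, which vanishes for $\|p\|\le R$.
Since $p\eta\ge R$ on the rest of $\supp u$, it gives
$$
|(u,g\,e^{-\nu p\eta})-h_\nu(i)|\le C\,2^\nu e^{-R\nu}.
\eqno{(6)}
$$

Next let $-r\le t\le r$. Then $\zeta=\zeta(t)$ is real and
$h_\nu(t)=(v,\hat g_\nu(\cdot-\nu\zeta))$. Because
$\dist(\nu\zeta,U)\ge2\nu$, every $x$ satisfies $\|x-\nu\zeta\|\ge\nu$ or
$\dist(x,U)\ge\nu$. In both cases
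$$
|\hat\rho(R(z-\nu\zeta)/\nu)|^\nu\le(c/R)^\nu\,e^{R\|y\|+R\dist(x,U)},
$$
where in the second case we use $ce^R/R\ge1$. By Fact~1,
$|\hat g(z-\nu\zeta)|\le C_N\nu^N(1+\|x\|)^{-N}e^{3R\|y\|}$ for every $N$.
Thus (2) with $b=4R$ yields
$$
|h_\nu(t)|\le C\nu^N(c/R)^\nu\le C'\,2^\nu(c/R)^\nu\qquad(-r\le t\le r).
\eqno{(7)}
$$
From (5), (7) and Fact~3 we get $|h_\nu(i)|\le C\,2^\nu(c/R)^{\sigma\nu}$,
with $\sigma$ independent of $R$. Together with (6), this gives
$$
|(u,g\,e^{-\nu p\eta})|\le C\varepsilon_R^\nu,\qquad
\varepsilon_R=2\max\{(c/R)^\sigma,e^{-R}\},
\eqno{(8)}
$$
and $\varepsilon_R\to0$ as $R\to\infty$.

The numbers estimated in (8) are the moments $(w,s^\nu)$ of the compactly
supported distribution $(w,\varphi)=(u,g\,\varphi(e^{-p\eta}))$ on $\oR$.
Summing the exponential series and using Fact~2, we find
$\supp w\subset[-\varepsilon_R,\varepsilon_R]$. Now fix
$\tau\in{\cal D}(\oR)$. The distribution $\tau(p\eta)u$ has compact support.
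For large $R$, we have $g=1$ near this support, and the function
$\varphi(s)=\tau(-\log s)$ is supported in $(\varepsilon_R,\infty)$. Hence
$(\tau(p\eta)u,1)=(w,\varphi)=0$.

Real translations act continuously on each $S^{0,b}(U)$, so the translates of
$v$ also satisfy the hypotheses. We may therefore replace $u$ by $e^{ipx}u$
and obtain $(\tau(p\eta)u,e^{ipx})=0$ for all real $x$. Thus
$\tau(p\eta)u=0$ for every $\tau$, and $u=0$. The theorem is proved.

\section{Jost points and mass slices}

Let $n\ge2$ and $\xi_l=x_l-x_{l+1}$. The Jost cone ${\cal J}_n$ consists of
those $x\in\oR^{4n}$ for which all convex combinations of
$\xi_1,\dots,\xi_{n-1}$ are spacelike. It is open and nonempty. The next
statement is Theorem~3 of~\cite{S}, and the observation behind it goes back
to L\"ucke~\cite{L}.

{\bf Theorem 2}. {\it The functional
$G(x)={\cal W}(x)-(-1)^{2J}{\cal W}(-x)$ is carried by the complement
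$\complement{\cal J}_n$.}

Put $P=P(p)=q_1+\dots+q_{n-1}$. On $\Gamma$ we have $P\in\Vp$ and
$\|p\|\le2\sum\|q_l\|\le3P^0$. For $\omega\in{\cal D}(\oR)$, we call
$u_\omega=\omega(P\cdot P)\,u$ a {\it mass slice} of $u$. It again satisfies
(3), and we denote the corresponding functionals by ${\cal W}_\omega$ and
$G_\omega$. Two lemmas deal with a single slice. The first, including the
idea of boosting to a bounded region, is taken from~\cite{S2,S}.

{\bf Lemma 1}. {\it Every mass slice is a tempered distribution.}

{\it Proof.} Let $\supp\omega\subset[-M,M]$ with $M\ge1$. Take $R\ge1$ and
$p_*\in\supp u_\omega$ with $\|p_*\|\le R$. The light-cone components
$Q^\pm=Q^0\pm\|{\bf Q}\|$ of $Q=P(p_*)$ satisfy $0\le Q^-\le Q^+$ and
$Q^+Q^-\le M$. Set $\lambda=\max(1,Q^+)=O(R)$. A boost $\Lambda=\Lambda(A)$
along ${\bf Q}$ (along any axis if ${\bf Q}=0$) turns these components into
$Q^+/\lambda\le1$ and $\lambda Q^-\le M$. Hence $\|\Lambda p_*\|\le3M$.
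Moreover $\|\Lambda^{\pm1}\|=\lambda$, and $\|T(A)^{-1}\|$ is polynomially
bounded in $\lambda$.

If $g$ is supported within distance $1/R$ of $p_*$, then $g\circ\Lambda^{-1}$
is supported in a ball independent of $p_*$ and $R$. Let $N$ be the order of
$u_\omega$ near that ball. By (3),
$$
|(u_\omega,g)|\le CR^m\|g\|_{C^N},
\eqno{(9)}
$$
with $C$ and $m$ independent of $p_*$ and $R$. A lattice partition of unity
splits any $g$ supported in $\|p\|\le R$ into $O(R^{8n})$ pieces whose
supports have diameter at most $1/R$ and whose $C^N$ norms are
$O(R^N\|g\|_{C^N})$. So (9) holds for all such $g$, with larger $C$ and $m$.
Summing over dyadic shells shows that $u_\omega$ is continuous on $S$.

The second lemma is Jost's classical result. We prove it by continuing a
single boost, in the manner of Bisognano and Wichmann~\cite{BW}. It is also
pointed out in~\cite{S4} that complex boosts in one plane suffice for the
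$PCT$ theorem.

{\bf Lemma 2}. {\it The tempered distribution $G_\omega$ vanishes in
${\cal J}_n$.}

{\it Proof.} Every Jost point can be Lorentz transformed into the open set
$$
O=\{x:\ \xi_l^3>|\xi_l^0|,\ \ l=1,\dots,n-1\}.
$$
Indeed, strictly separating the convex hull of the $\xi_l$ from $-\Vp$ and
from $\Vp$, we find $\alpha,\beta\in\Vp$ with $\alpha\xi_l>0>\beta\xi_l$ for
all $l$. These two vectors span a timelike plane, which we take as the
$(0,3)$ plane. The inequalities then read $s\xi_l^3<\xi_l^0<s'\xi_l^3$ with
distinct $s,s'\in[-1,1]$. After a rotation reversing the third axis if
necessary, $s<s'$, and then $x\in O$. By covariance, it suffices to prove
that $(G_\omega,f)=0$ for $f\in{\cal D}(O)$.

Write $f=\hat g$, where $g(p)=(2\pi)^{-4n}\hat f(-p)$ is entire. For real
$t$, let
$$
A_t={\rm diag}\,(e^{(t+i\pi)/2},e^{-(t+i\pi)/2}),\qquad
\Lambda_t=\Lambda(A_t).
$$
This is the boost of rapidity $t$ along the third axis combined with the
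rotation through $\pi$ about it. The matrix $\Lambda_t$ extends to an entire
function of $t$, and $\Lambda_{i\pi}=-1$. In a weight basis, $T(A_t)^{-1}$ is
diagonal, so (3) reads componentwise
$$
(u_\omega,g\circ\Lambda_t)=e^{\mu(t+i\pi)+\mu'(t-i\pi)}\,(u_\omega,g),
\qquad\mu\in J+\oZ,\quad 2\mu'\in\oZ.
\eqno{(10)}
$$

We continue this identity to the strip $0\le\im t\le\pi$. For $t$ in the
strip, $p\in\Gamma$ and $x\in O$, put $q_l'=\Lambda_{\re t}\,q_l\in\Vp$. Then
$$
x\im(\Lambda_tp)=\sin(\im t)\sum_{l<n}
\bigl(q_l^{\prime\,3}\xi_l^0-q_l^{\prime\,0}\xi_l^3\bigr)\le0.
$$
Let $\vartheta$ be a smooth function with bounded derivatives, equal to $1$
near $\Gamma$ and supported within distance $1$ of $\Gamma$. Fact~1, applied
to $g$ and its derivatives, shows that $\vartheta\cdot(g\circ\Lambda_t)$
stays bounded in $S$ when $t$ ranges over a compact subset of the strip.
Inserting cutoffs of compact support therefore exhibits
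$(u_\omega,\vartheta\cdot(g\circ\Lambda_t))$ as a limit of entire functions
of $t$, uniform on such subsets. So it is continuous on the strip and
holomorphic inside. It equals the right-hand side of (10) on the real axis,
and hence everywhere by the reflection principle. At $t=i\pi$ we obtain
$(u_\omega,g(-\,\cdot))=(-1)^{2J}(u_\omega,g)$, which says that
$(G_\omega,f)=0$.

{\it Proof of Theorem 2.} Let $K=\complement{\cal J}_n$ and $d=4n$. Choose a
smooth function $\chi$ with bounded derivatives, equal to $1$ near $K$ and
supported within distance $1$ of $K$. Choose a smooth partition of unity
$\sum_{m\in\oZ}e_m=1$ on $\oR$ with $\supp e_m\subset(m-1,m+1)$. We claim
that the required extension is
$$
(\tilde G,f)=\sum_{m\ge0}(G_{e_m},\chi f),\qquad f\in S^0(K).
\eqno{(11)}
$$
If $f=\hat g\in S^0$, Lemma~2 lets us omit $\chi$. The sum is then $(G,f)$,
because $g$ has compact support and $P\cdot P\ge0$ on $\Gamma$. It remains to
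show that on each space $S^{0,b}(U)$ with $U\supset K\setminus\{0\}$, the
terms of (11) are continuous and all but finitely many vanish identically.

Let $f\in S^{0,b}(U)$ and $x\in\supp\chi$, so that $\dist(x,U)\le1$. Cauchy's
inequality on the polydisc about $x$ with all radii $|\kappa|$, together with
$\kappa!\le|\kappa|^{|\kappa|}$, gives
$$
|\partial^\kappa f(x)|\le C_{b,N}\,H^{|\kappa|}\,\|f\|_{U,b,N}\,
(1+\|x\|)^{-N},\qquad H=e^{(2b+1)\sqrt d}.
\eqno{(12)}
$$
Thus $f\mapsto\chi f$ maps $S^{0,b}(U)$ continuously into $S$, and each term
of (11) is continuous by Lemma~1.

Let $L$ be the wave operator defined by $L\hat g=\widehat{(P\cdot P)g}$. It
is homogeneous of order two with constant coefficients, and
$LG_\omega=G_{s\omega}$, where $s$ is the argument of $\omega$. Let $s_b$ be
$H^2$ times the sum of the moduli of the coefficients of $L$. By (12), the
sequence $s_b^{-\nu}\chi L^\nu f$ is bounded in $S$. Now suppose that
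$\supp\omega\subset(s_b,\infty)$, and put
$\omega_\nu(s)=(s_b/s)^\nu\omega(s)$. Then
$$
(G_\omega,\chi f)=(G_{\omega_\nu},\,s_b^{-\nu}L^\nu(\chi f))
=(G_{\omega_\nu},\,s_b^{-\nu}\chi L^\nu f),
\eqno{(13)}
$$
since $\chi=1$ near $\supp G_{\omega_\nu}$ by Lemma~2. But $\omega_\nu\to0$
in ${\cal D}(\oR)$, and $u_{\omega_\nu}=\omega_\nu(P\cdot P)\,u_{\omega'}$
for a fixed $\omega'\in{\cal D}(\oR)$ equal to $1$ on $\supp\omega$. As
$u_{\omega'}$ is tempered, $G_{\omega_\nu}\to0$ uniformly on bounded subsets
of $S$. Letting $\nu\to\infty$ in (13) gives $(G_\omega,\chi f)=0$. Hence the
terms of (11) with $m>s_b+1$ vanish on $S^{0,b}(U)$, and the theorem is
proved.

\section{The PCT theorem for nonlocal fields}

Along with ${\cal W}$, consider the expectation value in the reversed order,
${\cal W}^{\rm r}(x)=\langle\phi_n(x_n)\cdots\phi_1(x_1)\rangle$.

{\bf Definition 2}. A sequence of fields $(\phi_1,\dots,\phi_n)$ is
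{\it reversible} if ${\cal W}-i^F{\cal W}^{\rm r}$ is carried by
$\complement{\cal J}_n$. (For $n=1$ the difference is zero and nothing is
required.) A family of fields satisfies the {\it weak relative asymptotic
commutativity} condition of~\cite{S} if every finite sequence of its members
is reversible.

For a field $\phi$ of type $(j,k)$, let $F_\phi$ be $0$ for integer spin and
$1$ for half-integer spin, and put
$$
\phi(f)^\theta=(-1)^{2j}\,i^{F_\phi}\,\phi(f^-)^*,\qquad f^-(x)=f(-x).
$$
For a monomial $M$ in smeared fields, let $M^\theta$ be the result of making
this substitution in every factor, without changing their order. The phase
$(-1)^{2k}i^{F_\phi}$ belonging to $\phi^*$ is the complex conjugate of the
phase belonging to $\phi$. Hence $(M^*)^\theta=(M^\theta)^*$.

{\bf Lemma 3}. {\it The sequence $(\phi_1,\dots,\phi_n)$ is reversible if and
only if all monomials $M=\phi_1(f_1)\cdots\phi_n(f_n)$ satisfy}
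$$
\langle M^\theta\rangle=\overline{\langle M\rangle}.
\eqno{(14)}
$$

{\it Proof.} Both conditions hold if $F$ is odd. They also hold if $n=1$,
since ${\cal W}$ is then constant, and zero unless the field is scalar. In
the other cases $i^F=\pm1$, and (14) says that the second bracket in
$$
{\cal W}(x)-i^F{\cal W}^{\rm r}(x)=
\bigl[{\cal W}(x)-(-1)^{2J}{\cal W}(-x)\bigr]+
\bigl[(-1)^{2J}{\cal W}(-x)-i^F{\cal W}^{\rm r}(x)\bigr]
$$
vanishes. The first bracket is carried by $\complement{\cal J}_n$ by
Theorem~2. The second has its spectrum in $-\Gamma$, so by Theorem~1 it is
carried by $\complement{\cal J}_n$ exactly when it is zero. This proves the
lemma.

The remaining arguments are algebraic and follow~\cite{J,B,SW,S}.

{\bf Theorem 3}. {\it A family $\{\phi_\iota\}$ satisfies the weak relative
asymptotic commutativity condition if and only if there is an antiunitary
operator $\Theta$ with $\Theta\Psi_0=\Psi_0$ and
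$\Theta\,\phi_\iota(f)\,\Theta^{-1}=\phi_\iota(f)^\theta$ on $D_0$.}

{\it Proof.} These properties of $\Theta$ amount to
$$
\Theta M\Psi_0=M^\theta\Psi_0\quad\mbox{for all monomials }M,
\eqno{(15)}
$$
including $M=1$. If such a $\Theta$ exists, then (14) follows from
antiunitarity, and Lemma~3 applies. Conversely, (14) for the monomial
$M_1^*M_2$ reads
$$
\langle M_1^\theta\Psi_0,M_2^\theta\Psi_0\rangle=
\overline{\langle M_1\Psi_0,M_2\Psi_0\rangle}.
$$
So (15) defines an antilinear isometry of $D_0$ onto itself, and its closure
is the desired operator.

\section{Transitivity and the extended Borchers classes}

We can now prove Theorem~5 of~\cite{S}.

{\bf Theorem 4}. {\it Let a family $\{\phi_\iota\}$ satisfy the weak relative
asymptotic commutativity condition, and let $\Theta$ be its $PCT$ operator.
Let $\psi$ be a further field such that $\{\phi_\iota,\psi\}$ obeys the
Wightman axioms other than locality on a common invariant domain $D$. Assume
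that all the sequences
$$
(\phi_{\iota_1},\dots,\phi_{\iota_m},\psi,
\phi_{\iota_{m+1}},\dots,\phi_{\iota_n}),\qquad 0\le m\le n,
$$
are reversible. Then $\Theta$ is a $PCT$ operator for $\psi$ too, that is,
$$
\Theta\,\psi(f)\,\Theta^{-1}=\psi(f)^\theta
$$
on the domain generated from the vacuum by all the fields. The enlarged
family satisfies the weak relative asymptotic commutativity condition.}

{\it Proof.} Let $D_0$ be the dense domain generated by the $\phi_\iota$
alone, and let $M_1,M_2$ be monomials in these fields. Let $X$ be any of the
operators $\phi_\iota(f)$, $\psi(f)$, $\psi(f)^*$. Then (14) holds for
$M_1^*XM_2$. This follows from Lemma~3 in the first two cases, and the third
is obtained from the second by complex conjugation. In view of (15), we get
$$
\langle\Theta M_1\Psi_0,\,X^\theta\Theta M_2\Psi_0\rangle=
\overline{\langle M_1\Psi_0,\,XM_2\Psi_0\rangle}=
\langle\Theta M_1\Psi_0,\,\Theta XM_2\Psi_0\rangle.
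$$
Since $\Theta D_0$ is dense, $\Theta X=X^\theta\Theta$ on $D_0$.

To treat monomials containing $\psi$ several times, let $\Psi$ be any vector
such that both $\Psi$ and $\Theta\Psi$ lie in $D$. For $\Phi\in D_0$, the
identity just proved, applied to $X^*$, gives
$$
\langle\Theta\Phi,\Theta X\Psi\rangle=
\langle\Theta X^*\Phi,\Theta\Psi\rangle=
\langle(X^\theta)^*\Theta\Phi,\Theta\Psi\rangle=
\langle\Theta\Phi,X^\theta\Theta\Psi\rangle.
$$
Thus $\Theta X\Psi=X^\theta\Theta\Psi$. In particular, both $X\Psi$ and
$\Theta X\Psi$ lie in $D$. Induction starting from $\Psi_0$ now proves (15)
for all monomials of the enlarged family. This is the first assertion, and
the second follows from Theorem~3.

{\bf Corollary}. Let $\psi_1$ and $\psi_2$ each satisfy the hypotheses of
Theorem~4 on the same domain $D$. Then the family
$\{\phi_\iota,\psi_1,\psi_2\}$, and in particular the pair
$\{\psi_1,\psi_2\}$, satisfies the weak relative asymptotic commutativity
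condition.

Indeed, the last induction applies with $X$ ranging over all these fields and
their adjoints.

\section{Equality of S--matrices}

For completeness, we recall how S--equivalence (Theorem~6 of~\cite{S})
follows. For particles of mass $m>0$, take $f=\hat g$ with $g$ supported near
the mass shell, and let $f_t$ be the transform of $g(p)e^{it\gamma(p)}$,
where $\gamma(p)=p^0-{\rm sgn}(p^0)\sqrt{{\bf p}^2+m^2}$. The asymptotic
fields are defined by the Haag-Ruelle limits~\cite{BLOT}
$$
\phi_{\iota_1}^{\rm in/out}(f_1)\cdots\phi_{\iota_n}^{\rm in/out}(f_n)\Psi_0=
\lim_{t\to\mp\infty}\phi_{\iota_1}(f_{1,t})\cdots
\phi_{\iota_n}(f_{n,t})\Psi_0.
\eqno{(16)}
$$

{\bf Theorem 5}. {\it Let $\phi_1$ and $\phi_2$ be fields of the same type
$(j,k)$ that together satisfy the weak relative asymptotic commutativity
condition. If their asymptotic fields exist and
$\phi_1^{\rm in}=\phi_2^{\rm in}$, then
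$\phi_1^{\rm out}=\phi_2^{\rm out}$.}

{\it Proof.} By Theorem~3, the two fields have a common operator $\Theta$.
Since $\gamma$ is odd, $(f_t)^-=(f^-)_{-t}$ and $\overline{f_t}=(\bar f)_t$.
Applying $\Theta$ to (16) therefore gives
$$
\Theta\,\phi_\iota^{\rm in}(f)\,\Theta^{-1}=
(-1)^{2j}\,i^{F_{\phi_\iota}}\,\phi_\iota^{\rm out}(f^-)^*\qquad(\iota=1,2).
$$
The left-hand side and the phase do not depend on $\iota$, which proves the
theorem.

\section{Concluding remarks}

The proof of Theorem~1 uses estimate (2) only for functions in $S^0$, and the
proof of Theorem~2 constructs the extension by the explicit formula (11).
For this reason we never need to know that extensions are unique, or that the
intersection of two carriers is a carrier. It is essential, however, that (2)
holds for arbitrarily large $b$, since this is what allows $R\to\infty$
in~(8). Exponential decrease at a fixed rate would not suffice, as the
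two-point function of a massive free field shows.

The argument of Lemma~3 also shows that a sequence is reversible as soon as
${\cal W}-i^F{\cal W}^{\rm r}$ is carried by a closed cone $K$ that misses
one Jost point. One applies Theorem~1 to the cone
$K\cup\complement{\cal J}_n$. This recovers a remark made in~\cite{S} and
weakens the hypothesis of Theorem~4 accordingly. The separate results
of~\cite{S} on hyperfunction fields play no part in the transitivity theorem
and have not been considered here.

\end{document}
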